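\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Linearity of the highest weights of Zhu's algebra $A(V)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
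\end{center}

\begin{abstract}
It is shown that, modulo the lattice of charges and integral energies, the highest weights of any finitely strongly generated vertex operator algebra of CFT type are invariant under spectral flow. It follows that a maximal family of highest weights either leaves the conformal weight free, or is a free boson spectrum: the charges fill an affine subspace and the conformal weight is a quadratic polynomial on it. As applications, the levels and highest weight charges of a quasi-lisse vertex operator algebra are rational, and $U(sl_2)$ is the only one of Smith's algebras that is Zhu's algebra of such a vertex operator algebra with $H$ given by an integral current. In this setting this answers a question of Dong, Li and Mason in the negative.
\end{abstract}

\section{Introduction}

The irreducible modules of a vertex operator algebra $V$ are governed by Zhu's algebra $A(V)$ [Z], and many familiar associative algebras arise in this way. For example, enveloping algebras and some of their quotients come from affine Lie algebras [FZ]. Much less is known about which algebras cannot arise. The aim of this paper is to prove a general constraint. As far as weight one currents can detect, the modules of $V$ vary in the same way as those of free bosons.

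For a polynomial $g$, Smith [S] introduced the algebra $R(g)$ with generators $A,B,H$ and relations
$$[H,A]=A,\qquad [H,B]=-B,\qquad [A,B]=g(H).$$
Dong, Li and Mason [DLM1] proved that Zhu's algebra of the lattice $\Z\alpha$ with $\la\alpha,\alpha\ra=2k$ is a quotient of $R_k=R(g_k)$, where
$$g_k(x)=\binom{2kx+k-1}{2k-1}.$$
Here $R_1=U(sl_2)$ is itself Zhu's algebra of a universal affine vertex operator algebra. They asked whether every $R_k$ is a Zhu algebra [DLM1, Remark 3.3]. They also suggested that finite-dimensional $R_k$-modules are always completely reducible, and proved this for $k=2$.

Behind the first question is the problem of describing infinite-dimensional Zhu algebras. The finite-dimensional case has recently been clarified: a simple, finitely strongly generated $V$ of CFT type has $\dim A(V)<\infty$ exactly when it is $C_2$-cofinite [DGRZ]. Continuous families of modules have been studied in particular classes. For affine vertex operator algebras at certain nonadmissible levels the highest weights form lines [AP], [AM], and [SYZ] proposes a general picture at rational levels. Associative algebra alone gives no reason for such linearity. For instance, the Casimir element of $R_k$ acts on a Verma module by a polynomial of degree $2k$ in the highest weight.

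The main result is as follows. Let $V$ be finitely strongly generated and of CFT type. We assume neither simplicity, self-duality nor complete reducibility. Let $\h\subset V_1$ be a space of commuting currents, spanned by a lattice $P$ of currents with integral charges. Let $\kappa$ be the level, and put $\Gamma={\rm Hom}(P,\Z)\oplus\Z$. Let $\cH\subset\h^*\times\C$ be the set of pairs $(\mu,\Delta)$ consisting of the charge and the conformal weight of a highest weight vector. We prove in Theorem \ref{tflow} that
\begin{center}
\emph{$\cH+\Gamma$ is invariant under spectral flow by $P$.}
\end{center}
This is not formal, since the spectral flow of a highest weight module is in general not bounded below.

Now let $Z$ be an irreducible component of the closure of $\cH$ which is not properly contained in a $\Gamma$-translate of a component. We prove in Theorem \ref{tmain} that either $Z=Z'\times\C$, or
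$$Z=\{(\mu_0+u\alpha,\ \Delta_0+\tfrac12u(\alpha,\alpha))\mid\alpha\in\h\},$$
where $u$ is a symmetric bilinear form and $\kappa-u$ is rational on $P$. For the universal affine algebra of $sl_2$, the difference $u-\kappa$ is the usual shift by the dual Coxeter number.

There are two applications. First, the levels and highest weight charges of a quasi-lisse vertex operator algebra are rational (Corollary \ref{crat}). In the strongly regular case this is contained in [M]. See [RR] for the analogous question about the central charge, and [AEL] for modular invariance in the quasi-lisse setting. Second, for $k\ge2$ the algebra $R_k$ is not Zhu's algebra of any $V$ as above in which $H$ comes from such a current (Theorem \ref{tsmith}), although complete reducibility does hold for all $k$ (Proposition \ref{pss}).

The proof tilts the energy operator continuously from $L(0)$ to $L(0)-\alpha(0)$. At finitely many walls a highest weight module of an auxiliary algebra has to be exchanged for a lowest weight module, and we do this by local cohomology. The construction is modelled on the twisting and cross-walling functors of [Ar] and [Lo], but the algebras here have no smoothness properties. When all strong generators have charge $0$ or $\pm1$, a direct use of spectral flow is well known, as in [FKR]. The passage from a finite orbit to rationality is in the spirit of [V].

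The results have limits. They give no information when $V_1=0$, and they do not describe the smaller components of $\cH$ that lie inside translates of larger ones. The question of [DLM1] is answered only under the hypotheses above or those of Remark \ref{rinf}. We do not address whether rationality implies finite strong generation, which is left open in [DGRZ].

Section 2 concerns associative algebras. It contains the passage from highest to lowest weights and the complete reducibility theorem for $R_k$. In Section 3 we attach such algebras to $V$, prove the two main theorems and give the applications.

\section{Highest and lowest weights for certain associative algebras}

Let $\ft$ be a finite-dimensional complex vector space and $\Gamma\subset\ft^*$ a finitely generated subgroup. Let $\cA=\bigoplus_{\gamma\in\Gamma}\cA_\gamma$ be a graded algebra with a linear map $\ft\to\cA_0$ such that
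$$[t,a]=\la\gamma,t\ra a\qquad(t\in\ft,\ a\in\cA_\gamma).$$
Assume that $\cA$ is generated by elements $x_i\in\cA_{\gamma_i}$ $(1\le i\le n)$, and fix positive integers $d_i$. Let $F_p\cA$ be the span of the products $x_{i_1}\cdots x_{i_r}$ with $d_{i_1}+\cdots+d_{i_r}\le p$. We assume that
\begin{equation}\label{eac}
[x_i,x_j]\in F_{d_i+d_j-1}\cA,
\end{equation}
so that $\gr\cA$ is commutative. A \emph{weight vector} of weight $\nu\in\ft^*$ in an $\cA$-module is a nonzero vector on which each $t\in\ft$ acts as $\la\nu,t\ra$.

We first need a form of the Grothendieck--Serre formula. Let $S$ be a polynomial ring in finitely many variables $X_i$ of bidegree $(\rho_i,d_i)$, with $\rho_i\ge0$ and $d_i>0$. Put
$$I=\{i\mid\rho_i>0\},\qquad S_0=\C[X_i\mid i\notin I].$$
Fix a proper graded ideal $\mathfrak a\subset S_0$ and let $d=\dim S_0/\mathfrak a$. For a finitely generated graded $S_0/\mathfrak a$-module $U$ with Hilbert series $P_U(s)$, set
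$$e(U)=\lim_{s\to1^-}(1-s)^dP_U(s).$$
This number is finite, additive in exact sequences and unchanged by shifts of grading. Moreover $e(S_0/\mathfrak a)>0$.

Let $E$ be a finitely generated bigraded $S/\mathfrak aS$-module. Write $E_j$ for its part of first degree $j$, and $H^i_I(E)$ for its local cohomology with respect to the ideal $(X_i\mid i\in I)$. Each $H^i_I(E)_j$ is a finitely generated $S_0/\mathfrak a$-module, and it vanishes for $j\gg0$. This is standard [BS] and follows from a finite free resolution over $S$. Put
$$\chi_E(j)=\sum_i(-1)^ie(H_I^i(E)_j).$$

\begin{lem}\label{lgs}
If $\chi_E(j)=0$ for all $j\in\Z$, then $e(E_j)=0$ for all $j\in\Z$.
\end{lem}

\pf The function $f_E(j)=e(E_j)-\chi_E(j)$ is additive in $E$. It vanishes if every $X_i$ with $i\in I$ kills $E$, because then $H^0_I(E)=E$ and the higher groups vanish.

Let $(\tau f)(j)=f(j-1)$. If $E'$ and $E''$ are the kernel and cokernel of $X_i$ on $E$, then
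$$(1-\tau^{\rho_i})f_E=f_{E''}-\tau^{\rho_i}f_{E'}.$$
Both $E'$ and $E''$ are killed by $X_i$. Treating the variables one at a time, we obtain
$$\prod_{i\in I}(1-\tau^{\rho_i})f_E=0.$$
If $\chi_E=0$, then $f_E(j)=e(E_j)$ vanishes for $j\ll0$, and this recurrence forces $f_E=0$. \epf

\begin{thm}\label{twall}
Let $\rho:\Gamma\to\Z$ be a homomorphism and put $\rho_i=\rho(\gamma_i)$. Suppose that some $\cA$-module has a weight vector of weight $\nu$ killed by all $x_i$ with $\rho_i<0$. Then some $\cA$-module has a weight vector, with weight in $\nu+\Gamma$, killed by all $x_i$ with $\rho_i>0$.
\end{thm}

\pf Let $y$ be the given vector and put $N=\cA y$. Grade $N$ by $\Gamma$ so that $N_\gamma$ has weight $\nu+\gamma$, and filter it by $F_pN=(F_p\cA)y$. Then $E=\gr N$ is a cyclic module over $S=\C[X_i\mid\rho_i\ge0]$, where $X_i$ acts as the symbol of $x_i$. It is bigraded by $j=\rho(\gamma)$ and $p$. We have $E_0=S_0/\mathfrak a$ for a proper graded ideal $\mathfrak a$, and $\mathfrak a$ kills $E$. Put $K^i=H^i_I(E)$.

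We first deform $K^i$. Consider the Rees algebra and module
$$\tilde\cA=\bigoplus_p(F_p\cA)\hbar^p,\qquad\tilde N=\bigoplus_p(F_pN)\hbar^p,$$
and put $\tilde x_i=x_i\hbar^{d_i}$. By (\ref{eac}), every element $x$ of $\tilde\cA/\hbar^m\tilde\cA$ satisfies $({\rm ad}\,x)^m=0$. Hence
$$x^ma=\sum_{l<m}\binom ml({\rm ad}\,x)^l(a)\,x^{m-l}.$$
The right side is a left multiple of $x$, and it is zero if $ax=0$. So every multiplicative subset of $\tilde\cA/\hbar^m\tilde\cA$ is a left denominator set.

For $J\subset I$, let $\Sigma_J$ be the monoid generated by the $\tilde x_i$ with $i\in J$. With $N^{(m)}=\tilde N/\hbar^m\tilde N$, form the \v Cech complex
$$N^{(m)}\to\bigoplus_{|J|=1}\Sigma_J^{-1}N^{(m)}\to\bigoplus_{|J|=2}\Sigma_J^{-1}N^{(m)}\to\cdots\to\Sigma_I^{-1}N^{(m)}.$$
Its cohomology groups $L^i_{(m)}$ are $(\Gamma\times\Z)$-graded $\tilde\cA$-modules, and $L^i_{(1)}=K^i$. Localization is exact, so the sequences
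$$0\to E\xrightarrow{\hbar^m}N^{(m+1)}\to N^{(m)}\to0,\qquad
0\to N^{(m)}\xrightarrow{\hbar}N^{(m+1)}\to E\to0$$
give long exact sequences in cohomology.

For fixed $j$, the spaces $K^i_{j,p}$ are finite-dimensional and vanish for $p\ll0$. The first sequence therefore shows that $L^i_{(m+1)}\to L^i_{(m)}$ is bijective in any given bidegree $(j,p)$ once $m$ is large. Let $L^i$ be the graded $\tilde\cA$-module formed by these stable values. The same sequence gives
$$\dim L^i_{j,p}\le\sum_{l\ge0}\dim K^i_{j,p-l}.$$
In particular $L^i_j$ is bounded below in $p$, and $L^i_j=0$ for $j\gg0$. The second sequence gives an exact sequence
\begin{equation}\label{eles}
\cdots\to L^i_{j,p-1}\xrightarrow{\hbar}L^i_{j,p}\to K^i_{j,p}\to L^{i+1}_{j,p-1}\to\cdots.
\end{equation}

Put $M^i=L^i/(\hbar-1)L^i$. This is a $\Gamma$-graded $\cA$-module whose $\rho$-degrees are bounded above. We claim that $M^i_\gamma$ has weight $\nu+\gamma$. Given $t\in\ft$, choose $c$ with $t\in F_c\cA$. On a graded $\tilde\cA$-module, the operator acting in degree $\gamma$ as
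$$t\hbar^c-\la\nu+\gamma,t\ra\hbar^c$$
is a module endomorphism. It is zero on $N^{(m)}$, hence on its localizations, and hence on $L^i$. This proves the claim. If some $M^i$ is nonzero, a nonzero homogeneous vector of largest $\rho$-degree in it is the vector we want.

Suppose instead that every $M^i$ is zero. Then each element of $L^i$ is killed by a power of $\hbar$. By (\ref{eles}), $L^i_j/\hbar L^i_j$ embeds in $K^i_j$, so it is finitely generated over $S_0$. Since $L^i_j$ is bounded below, homogeneous lifts of these generators generate $L^i_j$ under $\hbar$ and the $\tilde x_l$ with $\rho_l=0$. Thus $\hbar^rL^i_j=0$ for some $r$, and coefficientwise
$$P_{L^i_j}(s)\le(1+s+\cdots+s^{r-1})P_{K^i_j}(s).$$
So $(1-s)^dP_{L^i_j}(s)$ stays bounded as $s\to1^-$. On the other hand, (\ref{eles}) gives
$$\sum_i(-1)^iP_{K^i_j}(s)=(1-s)\sum_i(-1)^iP_{L^i_j}(s).$$
Multiplying by $(1-s)^d$ and letting $s\to1^-$, we get $\chi_E(j)=0$ for all $j$. Since $e(E_0)>0$, this contradicts Lemma \ref{lgs}. \epf

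We shall also use two standard finiteness facts.

\begin{lem}\label{lcon}
If all $\gamma_i$ are zero, the weights of the weight vectors in all $\cA$-modules form a constructible subset of $\ft^*$.
\end{lem}

\pf The ring $\C[\ft^*]$ maps to the center of $\cA$. A point $\nu$ is a weight exactly when the fiber of $\cA$ at $\nu$ is nonzero.

Let $\fp$ be a prime ideal of $\C[\ft^*]$, and put $D=\C[\ft^*]/\fp$. Filter $\cA/\fp\cA$ by the images of $D\otimes F_p\cA$. The associated graded ring is a finitely generated commutative $D$-algebra. By generic freeness it becomes free after inverting some nonzero $f\in D$. Then $(\cA/\fp\cA)_f$ is a direct sum of finitely generated projective $D_f$-modules, so its fibers are all zero or all nonzero. Noetherian induction finishes the proof. \epf

\begin{lem}\label{linv}
Let $D$ be a commutative Noetherian $\C$-algebra with a set of derivations. Suppose that for each stable prime ideal $\fp$, the only elements of the fraction field of $D/\fp$ killed by all the derivations are the scalars. Then the elements of $D$ killed by all the derivations form a finite-dimensional space.
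\end{lem}

\pf We prove the assertion for $D/\mathfrak b$, with $\mathfrak b$ a proper stable ideal, by Noetherian induction. Let $\fp$ be a maximal associated prime of $D/\mathfrak b$. It is stable by Seidenberg's theorem [Se]. So $\mathfrak b'=(\mathfrak b:\fp)$ is a stable ideal properly containing $\mathfrak b$, and $\mathfrak b'/\mathfrak b$ is torsion free over $D/\fp$.

Invariant elements of $\mathfrak b'/\mathfrak b$ that are independent over $\C$ remain independent over the fraction field. To see this, differentiate a shortest relation having one coefficient equal to $1$. Hence the invariants of $\mathfrak b'/\mathfrak b$ are finite-dimensional, and those of $D/\mathfrak b'$ are so by induction. \epf

We now turn to Smith's algebras. Choose a polynomial $G$ with $G(x)-G(x-1)=g(x)$. By [S], the monomials $B^iH^jA^l$ form a basis of $R(g)$, and the center is $\C[\Omega]$, where
\begin{equation}\label{ecas}
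\Omega=BA+G(H)=AB+G(H-1).
\end{equation}
Put $h_j(x)=g(x)+g(x-1)+\cdots+g(x-j)$. Smith's criterion, in the form of [DLM1, Corollary 2.3], is the following. If every $h_j$ $(j\ge0)$ has simple roots and no two of them share a root, then all finite-dimensional $R(g)$-modules are completely reducible. We verify this by a classical argument of de Bruijn [dB].

\begin{prop}\label{pss}
For every $k\ge1$, all finite-dimensional $R_k$-modules are completely reducible.
\end{prop}

\pf Let $f$ be a nonconstant polynomial whose roots $r$ satisfy $|{\rm Re}\,r|<\frac12$ and are permuted, with multiplicities, by $r\mapsto-\bar r$. Writing $a=\frac12-r$, we have ${\rm Re}\,a>0$ and
$$\frac{f(x+\frac12)}{f(x-\frac12)}=\prod_a\frac{x+a}{x-\bar a}.$$
This function has modulus $1$ only on the imaginary axis. There its logarithmic derivative is $\sum_a2\,{\rm Re}\,a/|x+a|^2>0$. Hence for $|\zeta|=1$ and $\zeta\ne1$, the polynomial
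$$(T_\zeta f)(x)=f(x+\tfrac12)-\zeta f(x-\tfrac12)$$
has the same degree as $f$, and its roots are simple and purely imaginary. In particular it again satisfies the hypothesis on $f$.

The roots of $h_0=g_k$ are the numbers $n/2k$ with $|n|<k$, and they are simple. For $j\ge1$,
$$h_j(x+\tfrac j2)=\Big(\prod_{\zeta^{j+1}=1,\ \zeta\ne1}T_\zeta\Big)g_k(x).$$
So the roots of $h_j$ are simple and have real part $j/2$. The criterion applies. \epf

\section{Highest weights of Zhu's algebra $A(V)$}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra with $V_0=\C{\bf 1}$, and write $Y(v,z)=\sum_nv_nz^{-n-1}$. We assume that $V$ is \emph{finitely strongly generated}. That is, $V$ is spanned by the vectors $a^1_{-n_1}\cdots a^r_{-n_r}{\bf 1}$ with $n_i\ge1$, where the $a^i$ lie in a fixed finite set of homogeneous vectors of positive weight. We call these vectors the \emph{generators}.

Let $\h=\C\otimes_\Z P$ be a subspace of $V_1$, where $P$ is a free abelian group. Write $h(n)=h_n$ for $h\in\h$. We assume that $h(0)h'=0$ for $h,h'\in\h$, and that $\alpha(0)$ is diagonalizable on $V$ with integer eigenvalues for every $\alpha\in P$. Define $\kappa$ and $\delta$ by
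$$h(1)h'=\kappa(h,h'){\bf 1},\qquad L(1)h=\delta(h){\bf 1}.$$
We regard a bilinear form on $\h$ also as a map $\h\to\h^*$. The space $V$ is graded by charges in $Q={\rm Hom}(P,\Z)$, and we may assume that each generator $a$ has a definite charge $\gamma_a$. Put
$$\ft=\h\oplus\C\omega,\qquad\ft^*=\h^*\times\C,\qquad\Gamma=Q\oplus\Z.$$
A weight vector in a weak module is a common eigenvector of $\h(0)$ and $L(0)$.

For a weak module $W$, let $\Omega(W)$ be the space killed by all modes that lower the $L(0)$-degree. Recall from [Z] and [DLM2] that $[v]\in A(V)$ acts on $\Omega(W)$ as $o(v)=v_{\wt v-1}$, and that every $A(V)$-module is the top level of an admissible $V$-module.

Fix $\lambda_0\in\h_\R=\R\otimes P$ with $\la\gamma,\lambda_0\ra\ne0$ for all nonzero $\gamma\in Q$. Call $\gamma$ positive if $\la\gamma,\lambda_0\ra>0$. A \emph{highest weight vector} is a weight vector in an $A(V)$-module that is killed by all elements of positive charge. Let $\cH\subset\ft^*$ be the set of weights of all highest weight vectors. It contains $(0,0)$, the weight of the vacuum.

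We place $\cH$ in a family. Let $\lambda\in\h_\R$. If $v$ is homogeneous of charge $\gamma$, the mode $v_n$ has degree $(\gamma,\wt v-n-1)\in\Gamma$. Its \emph{$\lambda$-degree} is
$$\wt v-n-1-\la\gamma,\lambda\ra,$$
which is the amount by which it raises $L(0)-\lambda(0)$. Let $\Omega_\lambda(W)$ be the subspace of $W$ killed by all modes of negative $\lambda$-degree. Let $\cH_\lambda$ be the set of weights of the weight vectors in $\Omega_\lambda(W)$, as $W$ runs over all weak modules.

Suppose that $W$ is generated by a vector $y$. Let $F_pW$ be the span of the vectors $a^1_{n_1}\cdots a^r_{n_r}y$, where the $a^i$ are generators and $\sum\wt a^i\le p$. This is a module version of the filtration in [Li2].

\begin{lem}\label{lpbw}
(a) For homogeneous $v,v'\in V$ we have
$$v_nF_pW\subset F_{p+\wt v}W,\qquad[v_n,v'_m]F_pW\subset F_{p+\wt v+\wt v'-1}W.$$

(b) If $y$ is killed by the modes of negative $\lambda$-degree of the generators, then $F_pW$ is spanned by those defining monomials in which every mode has nonnegative $\lambda$-degree.

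(c) For a weight vector $y$ the following are equivalent: $y\in\Omega_\lambda(W)$; $y$ is killed by the modes of negative $\lambda$-degree of the generators; every eigenvalue of $L(0)-\lambda(0)$ on $W$ exceeds the eigenvalue on $y$ by a nonnegative real number.
\end{lem}

\pf For the first inclusion in (a), use induction on $\wt v$. We may take $v=a_{-l}v'$ with $a$ a generator and $l\ge1$, so that $\wt a+\wt v'\le\wt v$. By the iterate formula, $v_n$ acts on any vector as a finite combination of operators $a_iv'_j$ and $v'_ja_i$. This gives the first inclusion. The second follows from the commutator formula, since $\wt(v_iv')\le\wt v+\wt v'-1$ for $i\ge0$.

By (a), the modes in a monomial can be permuted modulo $F_{p-1}W$. Moving a mode of negative $\lambda$-degree to the right proves (b) by induction on $p$. Also $W=\bigcup_pF_pW$ by (a). So in (c) the second condition implies the third. The third clearly implies the first, and the first implies the second. \epf

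Call $\lambda$ \emph{regular} if $\la\gamma_a,\lambda\ra\notin\Z$ for every generator $a$ with $\gamma_a\ne0$. The regular points form the complement of a locally finite set of hyperplanes, and this complement is stable under translation by $P$. By Lemma \ref{lpbw}(c), $\cH_\lambda$ is locally constant on it.

Let $\varepsilon>0$ be small. A mode of a generator has negative $\varepsilon\lambda_0$-degree exactly when it lowers the $L(0)$-degree or is a zero mode of positive charge. Lemma \ref{lpbw}(c), applied at $0$ and at $\varepsilon\lambda_0$, together with the facts recalled above gives
\begin{equation}\label{ehw}
\cH=\cH_{\varepsilon\lambda_0}.
\end{equation}

We next construct the analogue of $A(V)$ at an arbitrary $\lambda$, following the construction of generalized Verma modules in [DLM2]. In the Lie algebra of modes of $V$, take the subalgebra spanned by the modes of negative $\lambda$-degree, and induce its trivial module. The result is $\Gamma$-graded with nonnegative $\lambda$-degrees, so all fields on it are truncated. Divide by the submodule generated by the coefficients of the Jacobi identity and of the vacuum axiom.

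We obtain a $\Gamma$-graded weak module $M_\lambda$, generated by a vector $w$ of degree zero. It has the following universal property: for each $y\in\Omega_\lambda(W)$ there is a unique homomorphism $\varphi_y:M_\lambda\to W$ with $\varphi_y(w)=y$. Let $\cA^\lambda$ be the part of $M_\lambda$ of $\lambda$-degree zero. It lies in $\Omega_\lambda(M_\lambda)$, and it is an associative algebra with identity $w$ under $xx'=\varphi_{x'}(x)$.

\begin{prop}\label{palg}
(a) The algebra $\cA^\lambda$ satisfies the assumptions of Section 2. Its generators are the elements $x_i=a_nw$, where $a_n$ runs over the modes of $\lambda$-degree zero of the generators of $V$. The degree $d_i$ is $\wt a$, and the map $\ft\to\cA^\lambda$ is $t\mapsto o(t)w$.

(b) Each $\Omega_\lambda(W)$ is an $\cA^\lambda$-module, on which $v_nw$ acts as $v_n$ whenever $v_n$ has $\lambda$-degree zero. Every $\cA^\lambda$-module embeds in some $\Omega_\lambda(W)$.
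\end{prop}

\pf Each generator has at most one mode of $\lambda$-degree zero, so there are finitely many $x_i$. By Lemma \ref{lpbw}(b), $\cA^\lambda\cap F_pM_\lambda$ is spanned by the products of the $x_i$ of total degree at most $p$. Thus the $x_i$ generate $\cA^\lambda$, and (\ref{eac}) follows from Lemma \ref{lpbw}(a). The commutators with $\ft$ are given by the $\Gamma$-grading. This proves (a).

The action in (b) is $x\cdot y=\varphi_y(x)$. The maps $\varphi_x$ make $M_\lambda$ a right $\cA^\lambda$-module, and they preserve $\lambda$-degrees. So for a left module $N$, the weak module $W=M_\lambda\otimes_{\cA^\lambda}N$ contains $w\otimes N\cong N$ inside $\Omega_\lambda(W)$. \epf

If $\lambda$ is regular, all the $x_i$ have degree $0\in\Gamma$. By Lemma \ref{lcon} and (\ref{ehw}), \emph{the set $\cH$ is constructible}.

For $\alpha\in P$ define an affine map of $\ft^*$ by
\begin{equation}\label{esig}
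\sigma_\alpha(\mu,\Delta)=\Big(\mu+\kappa\alpha,\ \Delta+\la\mu,\alpha\ra+\tfrac12\kappa(\alpha,\alpha)+\tfrac12\delta(\alpha)\Big).
\end{equation}
These maps define an action of $P$. Their linear parts preserve $\Gamma$, so $P$ also acts on $\ft^*/\Gamma$.

\begin{thm}\label{tflow}
For every regular $\lambda$ we have $\cH_\lambda+\Gamma=\cH+\Gamma$. Moreover $\sigma_\alpha(\cH+\Gamma)=\cH+\Gamma$ for all $\alpha\in P$.
\end{thm}

\pf By (\ref{ehw}), the first assertion says that $\cH_\lambda+\Gamma$ is the same for any two regular points. By local constancy we may take both points in $\Q\otimes P$. The segment joining them then has a direction $\beta\in P$, and it contains only finitely many nonregular points. Let $\lambda$ be one of these. By symmetry it is enough to show that, for small $\varepsilon>0$,
$$\cH_{\lambda+\varepsilon\beta}\subset\cH_{\lambda-\varepsilon\beta}+\Gamma.$$

Define $\rho:\Gamma\to\Z$ by $\rho(\gamma,n)=-\la\gamma,\beta\ra$. A mode of a generator has negative $(\lambda+\varepsilon\beta)$-degree exactly when it has negative $\lambda$-degree, or has $\lambda$-degree zero and negative $\rho$-degree. By Lemma \ref{lpbw}(c) and Proposition \ref{palg}, $\cH_{\lambda+\varepsilon\beta}$ therefore consists of the weights of the weight vectors in $\cA^\lambda$-modules that are killed by all $x_i$ with $\rho_i<0$. In the same way, $\cH_{\lambda-\varepsilon\beta}$ is described by the $x_i$ with $\rho_i>0$. The required inclusion is now Theorem \ref{twall}.

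For the second assertion we use Li's operator [Li1]
$$\Phi(\alpha,z)=z^{\alpha(0)}\exp\Big(\sum_{n\ge1}\frac{\alpha(n)}{-n}(-z)^{-n}\Big).$$
If $W$ is a weak module, the operators $Y_W(\Phi(\alpha,z)v,z)$ define a weak module $W^\alpha$ on the same space. The verification in [Li1] uses only the commutator formula for the $\alpha(n)$ and the integrality of $\alpha(0)$, so it is also valid when $\delta(\alpha)\ne0$. Twisting by $-\alpha$ undoes the construction, so $W$ and $W^\alpha$ have the same submodules.

Skew symmetry gives $\alpha(0)\omega=0$, $\alpha(1)\omega=\alpha$ and $\alpha(2)\omega=-\delta(\alpha){\bf 1}$. Hence
\begin{align*}
\Phi(\alpha,z)h&=h+\kappa(\alpha,h)z^{-1}{\bf 1},\\
\Phi(\alpha,z)\omega&=\omega+z^{-1}\alpha+\tfrac12\big(\kappa(\alpha,\alpha)+\delta(\alpha)\big)z^{-2}{\bf 1}.
\end{align*}
So a vector of weight $\nu$ in $W$ has weight $\sigma_\alpha\nu$ in $W^\alpha$. Also, $L(0)-\lambda(0)$ on $W^\alpha$ differs by a constant from $L(0)-(\lambda-\alpha)(0)$ on $W$. The last condition of Lemma \ref{lpbw}(c) now gives
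\begin{equation}\label{eshift}
\sigma_\alpha(\cH_{\lambda-\alpha})=\cH_\lambda.
\end{equation}
Taking $\lambda$ regular and applying the first assertion to both sides completes the proof. \epf

Call an irreducible component $Z$ of the Zariski closure $\overline\cH$ \emph{principal} if it is not properly contained in a $\Gamma$-translate of a component. Every component of maximal dimension is principal. Every component lies in a $\Gamma$-translate of a principal one.

\begin{thm}\label{tmain}
Let $Z$ be a principal component of $\overline\cH$. There is a bilinear form $u$ on $\h$, with $\kappa-u$ rational on $P$, for which one of the following holds.

(i) The form $u$ is symmetric, and
$$Z=\{(\mu_0+u\alpha,\ \Delta_0+\tfrac12u(\alpha,\alpha))\mid\alpha\in\h\},$$
where $\Delta_0\in\C$, $\mu_0\in\h^*$, and $\mu_0+\frac12\delta$ is rational on $P$.

(ii) $Z=Z'\times\C$ for a closed subset $Z'\subset\h^*$ with $Z'+u\h=Z'$.
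\end{thm}

\pf Let $\mathcal F$ be the countable set of all $\Gamma$-translates of components of $\overline\cH$. Since $\cH$ is constructible, each member $Z_1$ of $\mathcal F$ has a dense open subset contained in $\cH+\Gamma$. By Theorem \ref{tflow}, a dense open subset of $\sigma_\alpha Z_1$ is covered by members of $\mathcal F$. An irreducible complex variety is not a countable union of proper closed subsets, so $\sigma_\alpha Z_1$ lies in a single member of $\mathcal F$.

The same holds for $\sigma_{-\alpha}$. Hence $\sigma_\alpha$ permutes the maximal members of $\mathcal F$, which are the translates of the principal components. These fall into finitely many $\Gamma$-orbits. So a subgroup $P'$ of finite index in $P$ fixes the orbit of $Z$.

Let $\alpha_1,\dots,\alpha_l$ be a basis of $P'$; it is also a basis of $\h$. Choose $(\eta_i,n_i)\in\Gamma$ with $\sigma_{\alpha_i}Z=Z+(\eta_i,n_i)$. Define $u:\h\to\h^*$ and $b\in\h^*$ by
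$$u\alpha_i=\kappa\alpha_i-\eta_i,\qquad
\la b,\alpha_i\ra=\tfrac12\delta(\alpha_i)+\tfrac12\la\eta_i,\alpha_i\ra-n_i.$$
Then $\kappa-u$ and $b-\frac12\delta$ are rational on $P$.

For $\alpha\in\h$ consider the vector field
$$\xi_\alpha=\partial_{u\alpha}+\la\mu+b,\alpha\ra\,\partial_\Delta$$
on $\ft^*$, where $\partial_{u\alpha}$ is the derivative in the direction $u\alpha\in\h^*$. Its flow at time $s$ is
$$(\mu,\Delta)\mapsto\big(\mu+su\alpha,\ \Delta+s\la\mu+b,\alpha\ra+\tfrac12s^2u(\alpha,\alpha)\big).$$
For $\alpha=\alpha_i$ and $s=1$, this is $\sigma_{\alpha_i}$ followed by translation by $-(\eta_i,n_i)$. So the flow preserves $Z$ for $s\in\Z$. Being polynomial in $s$, it preserves $Z$ for all $s\in\C$. By linearity, every $\xi_\alpha$ preserves the prime ideal of $Z$.

If $\partial_\Delta$ also preserves this ideal, then $Z=Z'\times\C$ and (ii) holds. Suppose that it does not. Since
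$$[\xi_\alpha,\xi_\beta]=(u(\alpha,\beta)-u(\beta,\alpha))\,\partial_\Delta,$$
the form $u$ is symmetric. For $\alpha\in\ker u$ we have $\xi_\alpha=\la\mu+b,\alpha\ra\partial_\Delta$. As the ideal of $Z$ is prime, $\la\mu+b,\alpha\ra$ vanishes on $Z$. Therefore $\mu+b$ lies in $(\ker u)^\perp=u\h$ at every point of $Z$.

On $(-b+u\h)\times\C$, write $\mu=-b+u\beta$ and put
$$f=\Delta-\tfrac12u(\beta,\beta).$$
This is independent of the choice of $\beta$, and $\xi_\alpha f=0$. In the coordinates $(\mu,f)$, the flows above are the translations of $\mu$ by $u\h$. So $Z$ is the product of $-b+u\h$ with an irreducible closed subset of the $f$-line. That subset is a point, because $\partial_\Delta$ does not preserve $Z$. This is (i), with $\mu_0=-b$. \epf

\begin{rem}\label{rex}
{\rm For the universal affine algebra of $sl_2$ at level $k\ne-2$, let $P$ be spanned by the coroot. Then $\kappa=2k$ and $\Delta=\mu(\mu+2)/4(k+2)$. So $u=\kappa+4$ and $\mu_0=-1$.

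For any quotient of a universal affine vertex operator algebra at noncritical level, $\Delta$ is determined by $\mu$. Case (ii) then cannot occur, and the charges of every principal family fill an affine subspace, as in the examples of [AP] and [AM]. Case (ii) does occur after tensoring any $V$ with a universal Virasoro algebra.}
\end{rem}

Recall that $R_V=V/C_2(V)$ is a Poisson algebra, and that there is a surjective Poisson map $R_V\to\gr A(V)$ [ALY]. One calls $V$ \emph{quasi-lisse} if $X_V={\rm Specm}\,R_V$ has finitely many symplectic leaves [AK].

\begin{coro}\label{crat}
Suppose that $\cH$ is finite. Then $\kappa$ is rational on $P$, and so is $\mu$ for every $(\mu,\Delta)\in\cH$. This applies whenever $V$ is quasi-lisse.
\end{coro}

\pf If $\cH$ is finite, each of its points is a principal component of type (i) with $u=0$. So $\kappa$ and all the $\mu+\frac12\delta$ are rational on $P$. The point $(0,0)$ shows that $\delta$ is rational too.

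Now let $V$ be quasi-lisse. Use superscripts for the grading by charge, and put
$$\cB=A(V)^0\Big/\sum_{\gamma\ {\rm positive}}A(V)^{-\gamma}A(V)^\gamma.$$
The space $\ft$ maps to the center of $\cB$, and a highest weight vector generates a $\cB$-module. It is therefore enough to show that the center of $\cB$ is finite-dimensional. This follows if the Poisson center of $\gr\cB$ is finite-dimensional.

The algebra $\gr\cB$ is a Poisson quotient of $R_V^0$ in which $R_V^{-\gamma}R_V^\gamma$ vanishes for all $\gamma\ne0$. So its variety lies in the fixed locus $X_V^T$ of the torus $T={\rm Hom}(Q,\C^\times)$. This torus acts by Hamiltonian flows, so it preserves each leaf.

A Poisson prime ideal of $\gr\cB$ defines an irreducible variety $C\subset X_V^T$. Some leaf $\mathcal S$ contains a dense open subset of $C$. At a smooth point $x$ of this subset, the map $R_V\to T_x\mathcal S$ given by Hamiltonian vectors is surjective and $T$-equivariant. So $R_V^0$ maps onto $(T_x\mathcal S)^T$, which contains $T_xC$. Hence a rational function on $C$ killed by all Hamiltonian derivations is constant. Lemma \ref{linv} completes the proof. \epf

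We finally return to the question of [DLM1].

\begin{thm}\label{tsmith}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type. Let $J\in V_1$ be such that $J(0)$ is diagonalizable with integer eigenvalues. Suppose that there is an isomorphism $A(V)\cong R(g)$ taking $[J]$ to $mH+b$, where $m,b\in\C$ and $m\ne0$. Then $\deg g=1$, so that $R(g)\cong U(sl_2)$. In particular, $R_k$ arises in this way only for $k=1$.
\end{thm}

\pf Skew symmetry gives $J(0)J=0$, so we may take $P=\Z J$ and $\lambda_0=J$. The derivation ${\rm ad}[J]$ of $A(V)$ is induced by $J(0)$. Hence $m$ is an integer, and after changing the sign of $J$ we may assume that $m>0$.

The elements of positive charge in $R(g)$ lie in $R(g)A$. So a highest weight vector is a weight vector killed by $A$. By the Verma modules, such vectors exist with any eigenvalue $x$ of $H$, and (\ref{ecas}) shows that $\Omega$ acts on them as $G(x)$. Since $[\omega]$ is central, $[\omega]=p(\Omega)$ for a polynomial $p$. Therefore
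$$\cH=\{(\mu,\phi(\mu))\mid\mu\in\C\},\qquad\phi(\mu)=p\Big(G\Big(\frac{\mu-b}m\Big)\Big).$$

This is an irreducible closed curve, and it is not of type (ii) in Theorem \ref{tmain}. So it is of type (i) with $u\ne0$, and $\phi$ has degree exactly $2$. Hence $g\ne0$, and $\deg G=\deg g+1$ divides $2$. If $g$ were a nonzero constant, the relation $[A,B]=g$ would exclude nonzero finite-dimensional modules. But $V_0$ is such a module. Thus $\deg g=1$. The last assertion follows because $\deg g_k=2k-1$, and the case $k=1$ is realized in [FZ]. \epf

\begin{rem}\label{rinf}
{\rm Theorem \ref{tsmith} also holds for an infinite set of strong generators, provided that they all have charge $0$ or $\pm1$. Indeed, Lemma \ref{lpbw} and (\ref{eshift}) do not use finiteness, and there are now no nonregular points strictly between $0$ and $J$. So
$$\cH_{\varepsilon J}=\cH_{(1-\varepsilon)J}=\sigma_J(\cH_{-\varepsilon J}).$$
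The left side is the graph of $\phi(\mu)$. By (\ref{ecas}), $\cH_{-\varepsilon J}$ is the graph of $\phi(\mu-m)$. It follows that $\phi(\mu+\kappa)-\phi(\mu-m)-\mu$ is constant, where $\kappa=\kappa(J,J)$. This again forces $\deg\phi=2$.}
\end{rem}

\end{document}
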